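\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Connectedness of capillary drops\\ in convex containers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^n$ be a smooth uniformly convex container and let $\theta\in(0,\pi)$. We consider the subsets of $\Omega$ that minimize the capillary energy with contact angle $\theta$ at a given volume. For $\theta=\pi/2$ they are connected, by a theorem of Sternberg and Zumbrun. We determine, for all $n$ and $\theta$, how many connected components a minimizer can have. In the plane the maximal number is
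\[
\lceil \pi/\theta\rceil-1,
\]
so non-wetting drops are always connected. For $n\ge3$ the number of components is unbounded for every $\theta\ne\pi/2$. More precisely, in suitable thin containers all minimizers of a certain volume follow an arbitrary prescribed pattern. The reason is that the perimeter-to-area ratio of the planar cross-sections acts as an effective potential, and convexity of the container does not restrict where this potential is high or low.
\end{abstract}

\section{Introduction}

By a \emph{container} we mean a bounded convex open set $\Omega\subset\R^n$, $n\ge2$, with $C^\infty$ boundary. It is \emph{uniformly convex} if all principal curvatures of $\partial\Omega$ are positive. Let $\theta\in(0,\pi)$ and $\sigma:=-\cos\theta$. The capillary energy of a set of finite perimeter $E\subset\Omega$ is
\[
\cF_\sigma(E):=\cH^{n-1}(\partial^*E\cap\Omega)+\sigma\,\cH^{n-1}(\partial^*E\cap\partial\Omega),
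\]
where $\partial^*E$ is the reduced boundary and $\cH^{n-1}$ is the Hausdorff measure. We call $E$ a \emph{$\theta$-drop} if $0<|E|<|\Omega|$ and $E$ minimizes $\cF_\sigma$ among all subsets of $\Omega$ of the same volume. Such a set models a liquid at rest in the absence of gravity, whose free surface meets the wall at the angle $\theta$. The liquid is \emph{wetting} for $\theta<\pi/2$ and \emph{non-wetting} for $\theta>\pi/2$. We refer to \cite{finn} and \cite[Ch.~19]{maggi} for the general theory.

To speak of connected components, we identify a drop $E$ with the open set of those $x\in\Omega$ that have a neighborhood $U\subset\Omega$ with $|U\setminus E|=0$. The identity
\begin{equation}\label{dual}
\cF_\sigma(E)=\cF_{-\sigma}(\Omega\setminus E)+\sigma\,\cH^{n-1}(\partial\Omega)
\end{equation}
shows that the complement of a $\theta$-drop is a $(\pi-\theta)$-drop. We ask whether convexity of the container forces a drop to be connected and, if it does not, how many components there can be. We first recall what is known.

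For $\theta=\pi/2$ one has the relative isoperimetric problem. Sternberg and Zumbrun \cite{sz} proved that its solutions in strictly convex containers are connected, in every dimension and for every volume. See \cite{br,rv} for extensions to Riemannian manifolds and to arbitrary convex bodies.

In the limiting case $\theta=\pi$ one minimizes the full perimeter inside $\Omega$. This is a form of Almgren's problem on drops in a convex potential, the potential being $0$ in $\Omega$ and $+\infty$ outside. For finite convex potentials, De Philippis and Goldman \cite{dg} proved connectedness in every dimension, following the planar work of McCann \cite{mccann}. We refer to \cite{bdg} for recent progress.

For the other angles, the results known to us restrict the volume or the container. Drops of small volume are perturbations of a single spherical cap \cite{mm}, and stable capillary hypersurfaces in a ball are spherical caps or flat discs \cite{wx}. A wetting liquid collects in sufficiently sharp corners, as shown by Concus and Finn \cite{cf69}, so one expects several components for $\theta<\pi/2$. This mechanism does not produce them for $\theta>\pi/2$, and these angles lie between the two cases where connectedness theorems are available. We are not aware of a result, or of a conjecture in print, on connectedness in this range for general convex containers. Neither do we know of a bound on the number of components for $\theta<\pi/2$.

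We answer both questions. Let $N(n,\theta)$ be the supremum of the number of connected components over all $\theta$-drops in all uniformly convex containers in $\R^n$.

\begin{theorem}\label{thm1}
For every $\theta\in(0,\pi)$ one has
\[
N(2,\theta)=\Big\lceil\frac{\pi}{\theta}\Big\rceil-1,
\qquad
N(n,\theta)=\begin{cases}1,&\theta=\pi/2,\\ \infty,&\theta\ne\pi/2,\end{cases}
\quad\text{for } n\ge3.
\]
\end{theorem}

The value at $\theta=\pi/2$ is the theorem of Sternberg and Zumbrun. Theorem~\ref{thm1} says that their result extends to all non-wetting angles in the plane, and to no other angle in higher dimensions. The infinite values come from a more precise statement. For $n\ge3$ we write $x=(y,x')\in\R^{n-2}\times\R^2$.

\begin{theorem}\label{thm2}
Let $n\ge3$ and $\theta\in(0,\pi)\setminus\{\pi/2\}$. Let $A_0$ and $A_1$ be disjoint non-empty compact subsets of $\{y\in\R^{n-2}:|y|\le1\}$. Then there is a bounded convex open set $\Omega_*\subset\R^n$, containing all points $(y,0)$ with $|y|\le1$, with the following property. For every container $\Omega$ sufficiently close to $\Omega_*$ in the Hausdorff distance there is $V\in(0,|\Omega|)$ such that every $\theta$-drop $E\subset\Omega$ of volume $V$ satisfies
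\[
E\cap(A_0\times\R^2)=\emptyset,\qquad \Omega\cap(A_1\times\R^2)\subset E.
\]
\end{theorem}

The volume has to be chosen, since small drops are connected by \cite{mm}.

The set $\Omega_*$ is thin in the two directions $x'$. To leading order, the liquid then fills a cross-section $K$ either completely or not at all, and filling it costs $\sigma\,\cH^1(\partial K)/|K|$ per unit volume. This ratio is familiar from capillary tubes \cite{cf74}. The main observation is that it can oscillate as often as we wish along the cross-sections of a convex body, even when all of them are nearly round. We turn this into exact information on minimizers by the vector field method for capillary tubes \cite{finn,giusti} and a clearing-out argument of De Giorgi type. Thin convex domains have been used before to disprove convexity properties of solutions of elliptic equations; see \cite{wang} and the survey \cite{zhang}. A related irregularity of the volume-to-surface ratio, under Minkowski addition in dimensions at least three, was found in \cite{fgm}.

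In the plane we start from the principle, used in \cite{sz}, that at most one piece of the interface can be unstable. For $\theta\neq\pi/2$ stable pieces do exist, and an additional geometric argument is needed. An outline is given in Subsection~\ref{sec-scheme}.

\section{Preparations for the proof}

We denote by $\nu_\Omega$ the outer unit normal of $\partial\Omega$, by $B_r$ the open disc of radius $r$ centered at $0\in\R^2$, and we set $e(\varphi):=(\cos\varphi,\sin\varphi)$. Convergence of convex sets always refers to the Hausdorff distance of their closures. Every bounded convex open set is a limit of uniformly convex containers \cite[Sec.~3.4]{schneider}.

\subsection{Known properties of drops}

We use the following results from the literature.

\begin{prop}\label{known}
Let $E$ be a $\theta$-drop in a uniformly convex container $\Omega\subset\R^n$.
\begin{enumerate}
\item[(a)] If $\theta=\pi/2$, then $E$ is connected.

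\item[(b)] Let $n=2$ and let $\Gamma$ be the closure of $\Omega\cap\partial E$. Then $\Gamma$ is a finite disjoint union of closed curves contained in $\Omega$ and of arcs that meet $\partial\Omega$ exactly at their two endpoints. The arcs meet $\partial\Omega$ at the angle $\theta$, measured inside $E$. All components of $\Gamma$ have the same constant curvature $H$, counted positive if $E$ lies on the side of the center of curvature.

\item[(c)] Let $n=2$ and let $\kappa>0$ be the curvature of $\partial\Omega$. For Lipschitz functions $f$ on $\Gamma$ put
\begin{equation}\label{Q}
Q(f):=\int_\Gamma\big(|f'|^2-H^2f^2\big)\dd s
-\sum_{x\in\Gamma\cap\partial\Omega}\frac{\kappa(x)-\sigma H}{\sin\theta}\,f(x)^2,
\end{equation}
where $s$ is the arc length. Then $Q(f)\ge0$ whenever $\int_\Gamma f\dd s=0$.
\end{enumerate}
\end{prop}

For (a) see \cite{sz,rv}. By \cite[Thm.~1.2]{dm}, the interface of a drop is a $C^1$ hypersurface with boundary satisfying Young's law, outside a closed set of zero $\cH^{n-2}$ measure. For $n=2$ that set is empty, and (b) follows from the first variation formula. Part (c) is the second variation formula \cite{rs}, extended from smooth to Lipschitz functions by density.

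\subsection{Removing the volume constraint}

For $\sigma\in(0,1)$ and $\mu\in\R$ put
\[
\cG_\mu(E):=\cF_\sigma(E)-\mu|E|,\qquad E\subset\Omega .
\]

\begin{lemma}\label{penal}
The functional $\cG_\mu$ has a minimizer $E_0$. If $0<|E_0|<|\Omega|$, then the $\theta$-drops of volume $|E_0|$ are exactly the minimizers of $\cG_\mu$ of that volume. For $n=2$ their interface has curvature $H=\mu$.
\end{lemma}

\begin{proof}
One has $\cF_\sigma(E)=\sigma P(E)+(1-\sigma)P(E;\Omega)$, where $P(E)$ is the full and $P(E;\Omega)$ the relative perimeter. Both are lower semicontinuous in $L^1$, and a bound on $P(E)$ gives compactness. Hence $E_0$ exists. On sets of volume $|E_0|$ the functionals $\cF_\sigma$ and $\cG_\mu$ differ by a constant, which gives the second claim. The last claim is the Euler--Lagrange equation of $\cG_\mu$.
\end{proof}

\subsection{Planar convex sets}

For a bounded convex open set $K\subset\R^2$ we write
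\[
\lambda(K):=\frac{\cH^1(\partial K)}{|K|}.
\]
A smooth $2\pi$-periodic function $h$ with $h+h''>0$ is the support function of a uniformly convex container $K\subset\R^2$. The boundary point with outer normal $e(\varphi)$ is $h(\varphi)e(\varphi)+h'(\varphi)e'(\varphi)$, and
\begin{equation}\label{PA}
\cH^1(\partial K)=\int_0^{2\pi}h\dd\varphi,\qquad
|K|=\frac12\int_0^{2\pi}\big(h^2-|h'|^2\big)\dd\varphi .
\end{equation}

The next two elementary lemmas are proved in Appendices~\ref{appa} and~\ref{appb}. It is important that the first one does not require any bound on the curvature of $\partial K$.

\begin{lemma}\label{field}
For each $\sigma\in(0,1)$ there is $\eta\in(0,\frac14)$ with the following property. For every planar container $K$ with $B_{1-\eta}\subset K\subset B_{1+\eta}$ there is a smooth vector field $\xi$ on $\R^2$ such that
\[
\Div\xi=\sigma\lambda(K)\ \text{ in }\R^2,\qquad
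\xi\cdot\nu_K=\sigma\ \text{ on }\partial K,\qquad
|\xi|\le\frac{1+\sigma}{2}\ \text{ in }B_{1+2\eta}.
\]
\end{lemma}

\begin{lemma}\label{cap}
Let $\Omega\subset\R^2$ be a convex open set of diameter at most $R$ that contains a disc of radius $b$. Let $C$ be one of the two parts into which $\Omega$ is cut by a chord of length $\ell$. If $|C|<\pi b^2/2$, then $\diam C\le(1+2R/b)\,\ell$.
\end{lemma}

\subsection{Scheme of the proof}\label{sec-scheme}

By \eqref{dual} it is enough to study a non-wetting drop together with its complement, so we will always work with $\sigma\ge0$.

Section~\ref{sec-thin} treats $n\ge3$. We first construct a convex set whose cross-sections $K(y)$ are nearly round, with $\lambda(K(y))$ above a level $\lambda_*$ on $A_0$ and below this level on $A_1$. We then shrink the cross-sections by a small factor $\eps$ and minimize $\cG_\mu$ with $\mu=\sigma\lambda_*/\eps$. The fields of Lemma~\ref{field} show that minimizers are absent over $A_0$ and fill the container over $A_1$. This gives Theorem~\ref{thm2}.

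Section~\ref{sec-plane} treats $n=2$. We show that a non-wetting drop is connected, bound the number of components of its complement, and prove that the bound is attained. Section~\ref{sec-end} combines these results.

\section{Drops in thin containers}\label{sec-thin}

Throughout this section $n\ge3$, $\sigma\in(0,1)$, and $\eta$ is given by Lemma~\ref{field}. The sets $A_0,A_1$ are as in Theorem~\ref{thm2}.

\subsection{Choice of the cross-sections}

\begin{lemma}\label{landscape}
There are $\lambda_*>0$ and a smooth function $h(y,\varphi)$, defined for $y\in\R^{n-2}$ with $|y|\le2$ and $2\pi$-periodic in $\varphi$, such that:
\begin{enumerate}
\item[(a)] $|h-1|<\eta$ and $h+\partial_\varphi^2h>0$, so that $h(y,\cdot)$ is the support function of a planar container $K(y)$ with $B_{1-\eta}\subset K(y)\subset B_{1+\eta}$;
\item[(b)] the function $y\mapsto h(y,\varphi)$ is concave for each $\varphi$;
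\item[(c)] $\lambda(K(y))>\lambda_*$ for $y\in A_0$, and $\lambda(K(y))<\lambda_*$ for $y\in A_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $k\ge2$ let
\[
h_0(\varphi):=1+\frac34\,\frac{\cos k\varphi}{k^2-1},\qquad
\rho_0:=h_0+h_0''=1-\frac34\cos k\varphi .
\]
Then $h_0$ is the support function of a container $K_0$, which tends to $B_1$ as $k\to\infty$. Fix $k$ so large that $|h_0-1|<\eta/2$ and $\lambda_*:=\lambda(K_0)\in(1,3)$. The range of $\rho_0$ is $[\frac14,\frac74]$, so the function $\lambda_*\rho_0-1$ takes both signs. We can therefore choose smooth periodic functions $g_+,g_-\ge0$ with
\begin{equation}\label{gpm}
\int_0^{2\pi}g_\pm\,(\lambda_*\rho_0-1)\dd\varphi=\pm1 .
\end{equation}

Let $v\in C_c^\infty(\R^{n-2})$ be equal to $1$ on $A_0$ and to $-1$ on $A_1$. Choose $M>0$ such that $y\mapsto M|y|^2+v(y)$ is convex, and put
\[
g(y,\varphi):=\big(M|y|^2+v(y)\big)g_+(\varphi)+M|y|^2g_-(\varphi),\qquad h:=h_0-\delta g .
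\]
Property (b) holds for every $\delta>0$, and (a) holds for small $\delta$. By \eqref{PA}, uniformly in $|y|\le2$,
\[
\cH^1(\partial K(y))=\cH^1(\partial K_0)-\delta\int_0^{2\pi}g\dd\varphi,\qquad
|K(y)|=|K_0|-\delta\int_0^{2\pi}g\rho_0\dd\varphi+O(\delta^2).
\]
Together with \eqref{gpm} this gives
\[
\lambda(K(y))=\lambda_*+\frac{\delta}{|K_0|}\int_0^{2\pi}g\,(\lambda_*\rho_0-1)\dd\varphi+O(\delta^2)
=\lambda_*+\frac{\delta\,v(y)}{|K_0|}+O(\delta^2).
\]
Hence (c) holds if $\delta$ is small enough.
\end{proof}

We fix $h$ and $\lambda_*$ from now on. For $\eps>0$ define
\begin{align*}
\Omega_\eps&:=\big\{(y,\eps z):\ |y|<2,\ z\in K(y)\big\}\\
&\phantom{:}=\big\{(y,x'):\ |y|<2,\ \ x'\cdot e(\varphi)<\eps h(y,\varphi)\text{ for all }\varphi\big\}.
\end{align*}
This is a bounded open set, and it is convex by Lemma~\ref{landscape}(b). The part of $\partial\Omega_\eps$ in $\{|y|<2\}$ is smooth. It consists of the points
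\[
\big(y,\eps z(y,\varphi)\big),\qquad z(y,\varphi):=h(y,\varphi)e(\varphi)+\partial_\varphi h(y,\varphi)e'(\varphi),
\]
and the outer unit normal at such a point is
\begin{equation}\label{normal}
\nu_{\Omega_\eps}=\frac{\big(-\eps\nabla_yh(y,\varphi),\,e(\varphi)\big)}{\sqrt{1+\eps^2|\nabla_yh(y,\varphi)|^2}} .
\end{equation}

\subsection{A clearing-out lemma}

For $y_0\in\R^{n-2}$ and $t>0$ we write $Z_t(y_0):=\{(y,x'):|y-y_0|<t\}$. Let $\omega_n$ be the volume of the unit ball of $\R^n$.

\begin{lemma}\label{clear}
Let $\Omega\subset\R^n$ be a container and let $E$ minimize $\cG_\mu$. Let $y_0\in\R^{n-2}$, $r>0$ and $c\in(0,1)$, and write $Z_t:=Z_t(y_0)$. Assume that
\begin{equation}\label{small}
|\Omega\cap Z_r|<\omega_n\Big(\frac{cr}{4}\Big)^n .
\end{equation}
Let $X$ be a smooth vector field on $\R^n$ with zero $y$-components and with $|X|\le1-c$ in $\Omega\cap Z_r$.
\begin{enumerate}
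\item[(i)] If $\Div X\ge\mu$ in $\Omega\cap Z_r$ and $X\cdot\nu_\Omega\le\sigma-c$ on $\partial\Omega\cap Z_r$, then $|E\cap Z_{r/2}|=0$.
\item[(ii)] If $\Div X\le\mu$ in $\Omega\cap Z_r$ and $X\cdot\nu_\Omega\ge\sigma+c$ on $\partial\Omega\cap Z_r$, then $|(\Omega\setminus E)\cap Z_{r/2}|=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F:=E$ in case (i) and $F:=\Omega\setminus E$ in case (ii). For $t\in(0,r]$ let
\begin{gather*}
m(t):=|F\cap Z_t|,\\
a(t):=\cH^{n-1}(\partial^*F\cap\Omega\cap Z_t),\qquad
w(t):=\cH^{n-1}(\partial^*F\cap\partial\Omega\cap Z_t).
\end{gather*}
By the coarea formula, $m$ is absolutely continuous. For almost every $t$, the derivative $m'(t)$ is the $\cH^{n-1}$ measure of the set of points of $\partial Z_t$ at which $F$ has density one. For almost every $t$, this set is also the only new boundary created when $F$ is cut along $\partial Z_t$ \cite[Thm.~16.3]{maggi}. In particular,
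\begin{equation}\label{per}
P(F\cap Z_t)=a+w+m' .
\end{equation}
We only consider such $t$. Note that $X$ is tangent to $\partial Z_t$, so it has no flux through the new boundary.

In case (i), the inequality $\cG_\mu(E)\le\cG_\mu(E\setminus Z_t)$ reads
\[
a+\sigma w-\mu m\le m'.
\]
The divergence theorem on $F\cap Z_t$ gives
\[
\mu m\le\int_{F\cap Z_t}\Div X\dd x\le(1-c)a+(\sigma-c)w .
\]
In case (ii), the inequality $\cG_\mu(E)\le\cG_\mu\big(E\cup(\Omega\cap Z_t)\big)$ reads
\[
a-\sigma w+\mu m\le m',
\]
and the divergence theorem gives
\[
\mu m\ge\int_{F\cap Z_t}\Div X\dd x\ge-(1-c)a+(\sigma+c)w .
\]
In both cases we obtain $c(a+w)\le m'$. By \eqref{per} and the isoperimetric inequality in $\R^n$,
\[
n\,\omega_n^{1/n}\,m^{(n-1)/n}\le P(F\cap Z_t)\le\frac2c\,m' .
\]
Suppose that $m(r/2)>0$. Then $(m^{1/n})'\ge c\,\omega_n^{1/n}/2$ almost everywhere in $(r/2,r)$. Hence $m(r)\ge\omega_n(cr/4)^n$, which contradicts \eqref{small}.
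\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

Assume first that $\theta>\pi/2$, so that $\sigma\in(0,1)$. For $\eps>0$ we take
\[
\mu:=\frac{\sigma\lambda_*}{\eps}.
\]

Let $y_0\in A_0\cup A_1$, put $\lambda_0:=\lambda(K(y_0))$, and let $\xi$ be the field of Lemma~\ref{field} for $K(y_0)$. By Lemma~\ref{landscape}(c) we can choose a number $\tau$ with
\[
\frac{\lambda_*}{\lambda_0}<\tau<1\ \text{ if }y_0\in A_0,\qquad
1<\tau<\min\Big\{\frac{\lambda_*}{\lambda_0},\frac{2}{1+\sigma}\Big\}\ \text{ if }y_0\in A_1 .
\]
Then choose $c>0$ such that
\[
\tau\,\frac{1+\sigma}{2}\le1-c,\qquad 3c\le\sigma|1-\tau| .
\]
The field
\[
X(y,x'):=\big(0,\tau\,\xi(x'/\eps)\big)
\]
has constant divergence $\tau\sigma\lambda_0/\eps$. This is larger than $\mu$ if $y_0\in A_0$ and smaller than $\mu$ if $y_0\in A_1$. Moreover, $|X|\le1-c$ for $|x'|<\eps(1+2\eta)$.

By \eqref{normal}, at the boundary point $(y,\eps z(y,\varphi))$ one has
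\[
X\cdot\nu_{\Omega_\eps}=\frac{\tau\,\xi(z(y,\varphi))\cdot e(\varphi)}{\sqrt{1+\eps^2|\nabla_yh(y,\varphi)|^2}} .
\]
The right-hand side tends to $\tau\sigma$ as $(y,\eps)\to(y_0,0)$, uniformly in $\varphi$. Hence there is $r\in(0,\frac12)$, independent of $\eps$, such that for all small $\eps$
\begin{equation}\label{wall}
\big|X\cdot\nu_{\Omega_\eps}-\tau\sigma\big|\le c\quad\text{on }\partial\Omega_\eps\cap\overline{Z_r(y_0)} .
\end{equation}
Since $|\Omega_\eps|=O(\eps^2)$, for all small $\eps$ we also have
\begin{equation}\label{vol}
|\Omega_\eps|<\omega_n(cr/4)^n .
\end{equation}

Cover $A_0$ and $A_1$ by finitely many of the balls $\{|y-y_0|<r/2\}$, with centers in $A_0$ and in $A_1$ respectively. Fix $\eps$ such that \eqref{wall} and \eqref{vol} hold for all these balls, and put $\Omega_*:=\Omega_\eps$. This set contains $(y,0)$ for $|y|\le1$.

We claim that Lemma~\ref{clear} applies, for each of the chosen balls, to every container $\Omega$ sufficiently close to $\Omega_*$. Indeed, \eqref{vol} and the inclusion $\Omega_*\subset\{|x'|\le\eps(1+\eta)\}$ give \eqref{small} and $|X|\le1-c$ in such an $\Omega$. Next, suppose that containers $\Omega_j$ converge to $\Omega_*$, that $x_j\in\partial\Omega_j$ converge to $x$, and that $\nu_{\Omega_j}(x_j)$ converge to $\nu$. Then $x\in\partial\Omega_*$, and $\nu$ is the outer normal of a supporting hyperplane of $\Omega_*$ at $x$. As $\partial\Omega_*$ is smooth in $\{|y|<2\}$, a compactness argument and \eqref{wall} give
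\[
|X\cdot\nu_\Omega-\tau\sigma|\le2c\quad\text{on }\partial\Omega\cap Z_r(y_0)
\]
for $\Omega$ close to $\Omega_*$. By the choice of $c$, this implies $X\cdot\nu_\Omega\le\sigma-c$ if $y_0\in A_0$, and $X\cdot\nu_\Omega\ge\sigma+c$ if $y_0\in A_1$. The claim is proved.

Consequently, there are open sets $U_0\supset A_0$ and $U_1\supset A_1$ in $\R^{n-2}$ such that every minimizer $E$ of $\cG_\mu$ in $\Omega$ satisfies
\begin{equation}\label{pattern}
|E\cap(U_0\times\R^2)|=0,\qquad|(\Omega\setminus E)\cap(U_1\times\R^2)|=0 .
\end{equation}
Take one minimizer and let $V$ be its volume. For $\Omega$ close to $\Omega_*$, both $A_0\times\{0\}$ and $A_1\times\{0\}$ lie in $\Omega$, so \eqref{pattern} gives $0<V<|\Omega|$. By Lemma~\ref{penal}, every $\theta$-drop of volume $V$ minimizes $\cG_\mu$, and hence satisfies \eqref{pattern}. This proves the theorem for $\theta>\pi/2$.

For $\theta<\pi/2$ we apply \eqref{pattern} to the angle $\pi-\theta$, with $A_0$ and $A_1$ interchanged, and pass to complements by \eqref{dual}. \qed

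\section{Drops in planar containers}\label{sec-plane}

In this section $n=2$ and $\theta\in[\pi/2,\pi)$. We put
\[
\gamma:=\pi-\theta\in(0,\pi/2],\qquad\text{so that}\qquad\sigma=\cos\gamma,\quad\sin\theta=\sin\gamma .
\]

\subsection{Upper bound for the number of components}

Let $E$ be a $\theta$-drop in a uniformly convex container $\Omega$, with interface $\Gamma$ and curvature $H$. We call a component of $\Gamma$ \emph{unstable} if it carries a Lipschitz function $f$ with $Q(f)<0$.

If two components were unstable, a non-trivial linear combination of the two test functions would have zero mean and a negative value of $Q$. By Proposition~\ref{known}(c),
\begin{equation}\label{one}
\text{at most one component of $\Gamma$ is unstable.}
\end{equation}

Suppose that $H>0$ and put $r:=1/H$. Each component of $\Gamma$ is then a circle of radius $r$, or an arc
\begin{equation}\label{arc}
\big\{p+r\,e(\varphi):\ |\varphi-\varphi_0|\le\alpha\big\},\qquad\alpha\in(0,\pi).
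\end{equation}
In both cases $e(\varphi)$ is the outer normal of $E$. The closure of each component of $E$ is locally convex: near a contact point it coincides with the intersection of $\overline\Omega$ and a disc, and at other points this is clear. Being connected, it is convex by the Tietze--Nakajima theorem. Its exterior angle at each contact point is $\gamma$. Therefore the outer normals of $\Omega$ at the two endpoints of the arc \eqref{arc} are
\begin{equation}\label{ends}
e\big(\varphi_0+\alpha+\gamma\big)\quad\text{and}\quad e\big(\varphi_0-\alpha-\gamma\big).
\end{equation}
We call the arc \emph{short} if $\alpha+\gamma<\pi/2$.

\begin{lemma}\label{unst}
If $H\le0$, all components of $\Gamma$ are unstable. If $H>0$, all components other than short arcs are unstable.
\end{lemma}

\begin{proof}
On a circle we take $f=1$. If $H\le0$, the same function works on an arc, because $\kappa-\sigma H>0$ in \eqref{Q}.

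Let $H>0$ and consider an arc \eqref{arc} that is not short. We may assume that $\varphi_0=0$. Let $\kappa_\pm>0$ be the curvatures of $\partial\Omega$ at its endpoints. If $\alpha<\pi/2$, take $f=\cos\varphi$. Then
\begin{align*}
Q(f)&=-2H\sin\alpha\cos\alpha-\frac{\kappa_++\kappa_--2H\cos\gamma}{\sin\gamma}\cos^2\alpha\\
&=\frac{\cos\alpha}{\sin\gamma}\Big(2H\cos(\alpha+\gamma)-(\kappa_++\kappa_-)\cos\alpha\Big),
\end{align*}
which is negative since $\pi/2\le\alpha+\gamma<\pi$.

If $\alpha\ge\pi/2$, take $f_0=\max\{\cos\varphi,0\}$. This function vanishes at the endpoints, and $Q(f_0)=0$. For constant $t$ one has $Q(f_0+t)=-4Ht+O(t^2)$, which is negative for small $t>0$.
\end{proof}

Thus short arcs are the only candidates for stable pieces. The next lemma shows that there is no room for more liquid behind such an arc.

\begin{lemma}\label{room}
Let $H>0$ and let $\Gamma_1$ be a short arc on the boundary of a component $E_1$ of $E$. Let $G$ be the component of $\Omega\setminus\Gamma_1$ that does not contain $E_1$. Then $G$ contains no component of $E$.
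\end{lemma}

\begin{proof}
Choose coordinates in which $\Gamma_1$ has the form \eqref{arc} with $p=0$ and $\varphi_0=0$. Put $\psi:=\alpha+\gamma<\pi/2$. By \eqref{ends}, the tangent lines of $\partial\Omega$ at the endpoints of $\Gamma_1$ give
\begin{equation}\label{wedge}
x\cdot e(\pm\psi)\le r\cos\gamma\quad\text{for all }x\in\overline\Omega .
\end{equation}
The convex set $E_1$ contains the region between $\Gamma_1$ and its chord. Hence $G$ lies beyond the chord:
\begin{equation}\label{beyond}
x\cdot e(0)\ge r\cos\alpha>0\quad\text{for all }x\in\overline G .
\end{equation}
By convexity of $\Omega$, the outer normals of $\Omega$ along $\partial\Omega\cap\overline G$ are the vectors $e(\varphi)$ with $|\varphi|\le\psi$.

Suppose that $G$ contains a component $E_2$ of $E$. Let $x_*$ minimize $x\cdot e(0)$ on $\overline{E_2}$. Then $e(\pi)$ is an outer normal of the convex set $E_2$ at $x_*$. At a point of $\partial E_2\cap\partial\Omega$, each outer normal of $E_2$ makes an angle at most $\gamma$ with $\nu_\Omega$. Its angle with $e(0)$ is therefore at most $\psi+\gamma<\pi$. It follows that $x_*\in\Omega$. So $x_*$ lies on a component $\Gamma_2\subset\partial E_2$ of $\Gamma$, and
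\[
x_*=q+r\,e(\pi),
\]
where $q$ is the center of $\Gamma_2$.

Follow the points $q+r\,e(\varphi)$ of $\Gamma_2$ as $\varphi$ decreases from $\pi$. Either we reach $\varphi=\psi$, or $\Gamma_2$ ends at some $\varphi\in(\psi,\pi)$. In the second case, \eqref{ends} shows that the outer normal of $\Omega$ at the endpoint is $e(\varphi-\gamma)$. Since $\varphi-\gamma\in(0,\pi)$, this forces $\varphi-\gamma\le\psi$. In both cases we have found $\varphi\in[\psi,\psi+\gamma]$ with $q+r\,e(\varphi)\in\overline\Omega$. By \eqref{wedge},
\[
q\cdot e(\psi)\le r\cos\gamma-r\cos(\varphi-\psi)\le0 .
\]
Following $\Gamma_2$ in the other direction gives $q\cdot e(-\psi)\le0$ in the same way.

Since $e(\psi)+e(-\psi)=2\cos\psi\;e(0)$ and $\cos\psi>0$, we obtain $q\cdot e(0)\le0$. Hence $x_*\cdot e(0)\le-r$, which contradicts \eqref{beyond}.
\end{proof}

\begin{prop}\label{upper}
Let $\theta\in[\pi/2,\pi)$ and let $E$ be a $\theta$-drop in a uniformly convex planar container $\Omega$. Then $E$ is connected, and $\Omega\setminus\overline E$ has fewer than $\pi/\gamma$ components.
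\end{prop}

\begin{proof}
If $H\le0$, then $\Gamma$ is connected by \eqref{one} and Lemma~\ref{unst}. So both $E$ and $\Omega\setminus\overline E$ are connected, and $1<\pi/\gamma$.

Let $H>0$ and suppose that $E$ has at least two components. Each component of $\Gamma$ borders exactly one component of $E$. By \eqref{one} and Lemma~\ref{unst}, there is a component $E_1$ of $E$ such that all components of $\Gamma$ in $\partial E_1$ are short arcs. The set $\Omega\setminus\overline{E_1}$ is the disjoint union of the regions cut off by these arcs. One of these regions contains another component of $E$, which contradicts Lemma~\ref{room}.

Thus $E$ is connected, and hence convex. If it is a disc with closure in $\Omega$, its complement is connected. Otherwise $\Gamma$ consists of $k$ arcs, with half-angles $\alpha_1,\dots,\alpha_k>0$, and $\Omega\setminus\overline E$ has $k$ components. The total turning of the convex curve $\partial E$ is $2\pi$. Counting only the arcs and their $2k$ endpoints, we obtain
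\[
2\pi\ge\sum_{i=1}^k(2\alpha_i+2\gamma)>2k\gamma. \qedhere
\]
\end{proof}

\begin{rem}
Only parts (b) and (c) of Proposition~\ref{known} were used. Hence Proposition~\ref{upper} holds for all stable equilibrium configurations, and not only for minimizers.
\end{rem}

\subsection{Lower bound for the number of components}

The bound is attained in slightly rounded polygons whose corners satisfy the condition of Concus and Finn \cite{cf69}.

\begin{prop}\label{lower}
Let $\theta\in(\pi/2,\pi)$ and let $k$ be an integer with $2\le k<\pi/\gamma$. Then there are a uniformly convex planar container $\Omega$ and a $\theta$-drop $E\subset\Omega$ such that $\Omega\setminus\overline E$ has at least $k$ components.
\end{prop}

\begin{proof}
Choose a convex polygon $\Pi$ with $k$ marked vertices $p_1,\dots,p_k$ whose interior angle $2\beta$ satisfies $\sin\beta<\sigma$. For $k\ge3$ the regular $k$-gon will do, as $\sin\beta=\cos(\pi/k)<\cos\gamma$. For $k=2$ we take a thin rhombus and mark its two acute vertices.

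Let $D_1,\dots,D_k$ be open discs centered at the $p_i$ whose mutual distances are at least some $d>0$. Fix $b,R,L>0$ such that every convex $\Omega$ close to $\Pi$ contains a disc of radius $b$, has diameter at most $R$, and has perimeter at most $L$. Fix $\mu>0$ so large that
\begin{equation}\label{mu}
\frac{L}{\mu}+\frac{\pi}{\mu^2}<\frac{\pi b^2}{2},\qquad
\Big(1+\frac{2R}{b}\Big)\frac2\mu<d .
\end{equation}

Let $S_i$ be the open half-plane that cuts from $\Pi$ the isosceles triangle with apex $p_i$ and legs of length $t$. We take $t>0$ so small that the closed triangle lies in $D_i$ and
\[
2t(\sin\beta-\sigma)+\mu t^2\sin\beta\cos\beta<0 .
\]
The left-hand side is the limit, as $\Omega\to\Pi$, of
\[
J_i(\Omega):=\cH^1(\Omega\cap\partial S_i)-\sigma\,\cH^1(\partial\Omega\cap S_i)+\mu|\Omega\cap S_i| .
\]
We can therefore fix a uniformly convex container $\Omega$, close to $\Pi$, such that $J_i(\Omega)<0$ and $\overline{\Omega\cap S_i}\subset D_i$ for all $i$.

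Let $E$ minimize $\cG_\mu$ in $\Omega$. If $E$ contained almost all of $\Omega\cap D_i$, we would have $\cG_\mu(E\setminus S_i)-\cG_\mu(E)=J_i(\Omega)<0$. Hence
\begin{equation}\label{corners}
|(\Omega\setminus E)\cap D_i|>0\quad\text{for }i=1,\dots,k.
\end{equation}
On the other hand, $\cG_\mu(E)\le\cG_\mu(\Omega)$ gives $|\Omega\setminus E|\le L/\mu$. By \eqref{mu} it follows that $|E|>\pi/\mu^2$.

By Lemma~\ref{penal}, $E$ is a $\theta$-drop with $H=\mu$. By Proposition~\ref{upper} it is connected, and it is not a disc of radius $1/\mu$. So each component $G$ of $\Omega\setminus\overline E$ is cut off by an arc of radius $1/\mu$. The chord of this arc has length at most $2/\mu$. It cuts from $\Omega$ a part that contains $G$ and has area at most $L/\mu+\pi/\mu^2$. Lemma~\ref{cap} and \eqref{mu} give $\diam G<d$, so $G$ meets at most one of the discs $D_i$. By \eqref{corners}, there are at least $k$ components.
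\end{proof}

\section{End of proof of Theorem~\ref{thm1}}\label{sec-end}

Let $n=2$. For $\theta\in[\pi/2,\pi)$, Proposition~\ref{upper} gives $N(2,\theta)=1$, and in this range $\lceil\pi/\theta\rceil-1=1$. For $\theta<\pi/2$, the $\theta$-drops are the complements of the $(\pi-\theta)$-drops, for which $\gamma=\theta$. By Propositions~\ref{upper} and~\ref{lower}, $N(2,\theta)$ is the largest integer smaller than $\pi/\theta$, which is $\lceil\pi/\theta\rceil-1$.

Let $n\ge3$. For $\theta=\pi/2$ the assertion is Proposition~\ref{known}(a). Let $\theta\ne\pi/2$, let $k\ge1$ be an integer, and consider in $\R^{n-2}$ the sets
\[
A_1:=\bigcup_{j=1}^k\Big\{|y|=\frac{2j-1}{2k}\Big\},\qquad
A_0:=\bigcup_{j=1}^k\Big\{|y|=\frac{2j}{2k}\Big\}.
\]
Theorem~\ref{thm2} provides a uniformly convex container $\Omega$ and a $\theta$-drop $E\subset\Omega$ with
\[
A_1\times\{0\}\subset E,\qquad E\cap(A_0\times\R^2)=\emptyset .
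\]
A connected subset of $\R^n$ that contains points lying over two different spheres of $A_1$ must meet $A_0\times\R^2$. Hence $E$ has at least $k$ components. As $k$ is arbitrary, $N(n,\theta)=\infty$. \qed

\begin{rem}
The construction of Section~\ref{sec-thin} needs two-dimensional cross-sections. For an interval of length $\ell(y)$ the corresponding ratio is $2/\ell(y)$, which is convex when $\ell$ is concave. This is consistent with the connectedness of non-wetting drops in the plane.
\end{rem}

\appendix

\section{Proof of Lemma~\ref{field}}\label{appa}

Let $B_{1-\eta}\subset K\subset B_{1+\eta}$ with $\eta<\frac14$. All constants implied by the $O$-notation below are absolute.

Area and perimeter are monotone under inclusion of convex sets, so $\lambda:=\lambda(K)=2+O(\eta)$. For $z\in\partial K$, the number $z\cdot\nu_K(z)$ is a value of the support function of $K$, so it lies in $[1-\eta,1+\eta]$. Hence the smooth function
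\[
j(z):=1-\frac\lambda2\,z\cdot\nu_K(z),\qquad z\in\partial K,
\]
satisfies $j=O(\eta)$. By the divergence theorem,
\[
\int_{\partial K}j\dd s=\cH^1(\partial K)-\lambda|K|=0 .
\]
So $j$ has a smooth primitive $u_0$ on $\partial K$ with respect to the counterclockwise arc length, and we can choose it with $u_0=O(\eta)$.

We regard $u_0$ as a function of the polar angle $\phi$. Along $\partial K$ one has $\mathrm{d}s/\mathrm{d}\phi=|z|^2/(z\cdot\nu_K)=O(1)$, and therefore $\mathrm{d}u_0/\mathrm{d}\phi=O(\eta)$. Fix a smooth function $\chi$ that vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,\infty)$, and put
\[
u(z):=\chi(|z|)\,u_0(\phi(z)),\qquad
\xi(z):=\sigma\Big(\frac\lambda2\,z+\big(\partial_2u(z),-\partial_1u(z)\big)\Big).
\]
Then $u$ is smooth on $\R^2$, $u=u_0$ on $\partial K$, and $|\nabla u|=O(\eta)$.

Clearly $\Div\xi=\sigma\lambda$. On $\partial K$, the normal component of $(\partial_2u,-\partial_1u)$ is the tangential derivative of $u$, which equals $j$. This gives $\xi\cdot\nu_K=\sigma$. Finally, $|\xi|\le\sigma(1+O(\eta))$ in $B_{1+2\eta}$. Since $\sigma<1$, this is at most $(1+\sigma)/2$ for small $\eta$. \qed

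\section{Proof of Lemma~\ref{cap}}\label{appb}

Let $D\subset\Omega$ be a disc of radius $b$. Since $|C|<|D|/2$, the part $C$ does not contain a half of $D$. Hence the other part does, and so it contains a disc $D'$ of radius $b/2$, with center $x_0$.

Let $x\in C$, and let $z$ be the point where the segment from $x$ to $x_0$ crosses the chord. The convex hull of $x$ and $D'$ lies in $\Omega$. It contains the disc with center $z$ and radius
\[
\frac b2\,\frac{|z-x|}{|x_0-x|}\ge\frac{b\,|z-x|}{2R}.
\]
The chord contains a diameter of this disc, so $|z-x|\le R\ell/b$. Thus each point of $C$ is within distance $R\ell/b$ of the chord, and $\diam C\le\ell+2R\ell/b$. \qed

\end{document}
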